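\documentclass[aps,pre,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath}

\begin{document}

\title{Brittle and Ductile Phases of a Two-Component Fiber Bundle in the Thermodynamic Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study a fiber bundle with local load sharing on the square lattice, in which a fraction $\alpha$ of the fibers cannot break. Simulations at one system size have indicated a brittle to ductile transition at $\alpha_c\approx0.059$. We prove that both phases exist in the thermodynamic limit, for two forms of the load sharing. For the standard history independent rule, one burst removes a finite fraction of the bundle whenever $\alpha\le0.1$, while all bursts are of at most logarithmic size for $\alpha>0.444$. For $\alpha\le0.1$ the limiting strength is at least $0.092/(1-\alpha)$, so it stays finite even without unbreakable fibers. In high dimension $d$ the brittle phase extends to within $1/(2\sqrt d)$ of the mean field critical point. For the history dependent rule we establish both phases when overloaded fibers fail in random order and the load of isolated fibers is shared globally. For any order of failures, every $\alpha>0$ prevents large cracks up to a stress that does not depend on the system size.
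\end{abstract}

\maketitle

\section{Introduction}

Whether a disordered solid fails abruptly or gradually is a basic question for both engineering and statistical physics \cite{alava}. Fiber bundle models reduce it to a competition between random strength and load transfer \cite{pradhan}. They can be solved when all intact fibers share the load equally \cite{daniels}, and much is known about local load sharing (LLS) on a chain \cite{harlow,kloster}. In two and more dimensions, knowledge of nearest neighbor load sharing rests on simulations \cite{kun,danku,sinha,shield}.

Composites combine constituents of very different strength, which can be modeled by making a fraction $\alpha$ of the fibers unbreakable. Under equal load sharing (ELS) the macroscopic burst disappears at $\alpha=1/2$ \cite{hidalgo}, and the dependence of this point on the disorder is known \cite{roy}. For LLS, Kov\'acs {\it et al.} \cite{kovacs} simulated a square lattice of size $L=401$ and found a brittle to ductile transition at $\alpha_c\approx0.059$. They expected the transition to persist as $L\to\infty$, with a finite strength for $\alpha>0$. This is not evident, since the failure of an LLS bundle can be governed by rare defects that a finite sample does not contain. To our knowledge, neither expectation has been established for any form of LLS in two dimensions.

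In this paper we prove that the transition survives the thermodynamic limit. We treat both the history independent and the history dependent form of LLS, the latter with two conventions that Ref.~\cite{kovacs} leaves open. For the first form we obtain explicit bounds on the strength and on the critical composition. The brittle phase then reaches well beyond $0.059$. Our arguments use only counting, conservation of load, and standard theorems on percolation.

\section{Bundle of weak and unbreakable fibers}

We place $N=L^2$ fibers on a periodic square lattice. Their thresholds $u_i$ are independent. With probability $\alpha$ a fiber is strong, $u_i=\infty$. Otherwise it is weak and $u_i$ is uniform on $(0,1)$. The stress $\sigma$, the total load divided by $N$, is raised quasi-statically. A burst consists of the fibers that fail at one value of the external stress, and $\Delta_{max}$ is the size of the largest burst. A crack $C$ is a connected cluster of $|C|$ broken fibers. For any set $S$, the perimeter $\partial S$ consists of the sites outside $S$ that have a neighbor in $S$.

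We write w.h.p.\ for ``with probability tending to one as $L\to\infty$.'' The bundle is {\it brittle} if $\Delta_{max}\ge cN$ w.h.p.\ for some $c>0$. It is {\it ductile} if $\Delta_{max}/N\to0$ in probability.

\subsection{Equal load sharing}

If every intact fiber carries the load $t\le1$, the constitutive curve is \cite{hidalgo}
\begin{equation}
\sigma=t\,[1-(1-\alpha)t].
\end{equation}
The last weak fibers break at $t=1$, where $\sigma=\alpha$. For $\alpha<1/2$ the curve has already passed the higher value $1/[4(1-\alpha)]$, which forces a jump. Under LLS the curve is unknown, but we can still show that the bundle passes a stress which its final states cannot carry.

\subsection{Local load sharing}

Two forms of LLS are in use \cite{shield}. In the history independent {\it perimeter rule} \cite{sinha,shield}, each crack distributes its load equally over its perimeter. An intact fiber $i$ carries $\sigma K_i$, where
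\begin{equation}
K_i=1+\sum_{C:\,i\in\partial C}\frac{|C|}{|\partial C|}.
\label{eq:K}
\end{equation}
As in Ref.~\cite{shield}, step $n$ removes the fiber that attains $\sigma_n=\min_i u_i/K_i$, and the $K_i$ are then updated. Under stress control this failure occurs at the external stress $\max_{k\le n}\sigma_k$.

In the history dependent {\it incremental rule} \cite{kun,kovacs,danku}, a failing fiber divides its current load equally among its intact neighbors. The loading device gives equal increments to all intact fibers. We denote their running sum by $t$ and hold it fixed while any fiber is overloaded. Two details must be specified.

First, overloaded fibers are removed one by one in uniformly random order. Equivalently, fiber $i$ is removed after an exponential waiting time $e_i$ of mean one, counted from the moment of overload. Second, a failing fiber with no intact neighbor {\it sheds} its load, as in the one-dimensional model of Kim \cite{kim}. The stress $\sigma(t)$ then drops. Under stress control $t$ grows until the stress is restored, so that shed load is shared by all intact fibers.

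Let $W$ be the largest cluster of weak fibers, and let $\sigma_f$ be the external stress at which its last fiber breaks. At $\alpha=0$ this is the usual strength. We prove three statements.

(I) {\it For the perimeter rule and $0\le\alpha\le0.1$, w.h.p.}
\begin{equation}
\sigma_f\ge\frac{0.092}{1-\alpha},\qquad \Delta_{max}\ge c(\alpha)N,
\label{eq:main}
\end{equation}
{\it with $c(\alpha)>0$. For $\alpha>1-p_c$, w.h.p.\ $\Delta_{max}=O(\ln N)$.} Here $p_c\approx0.593$ is the site percolation threshold, which is known rigorously to exceed $0.556$ \cite{berg}.

(II) {\it For the incremental rule there is an $\alpha_0>0$ such that the bundle is brittle for $0\le\alpha\le\alpha_0$. It is ductile for $\alpha\ge0.8$.}

(III) {\it For the incremental rule with $\alpha>0$ and a fixed external stress below $\alpha^6/256$, w.h.p.\ all cracks have size $O(\ln N)$. This holds for any order of failures, including synchronous updating. It also holds if an isolated fiber passes its load to the perimeter of its crack.}

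\section{Strength and largest burst}

This section treats the perimeter rule, on a periodic hypercubic lattice of any dimension $d\ge2$.

We need the following facts about site percolation with open probability $p$ \cite{grimmett,penrose}. Let $\theta(p)$ be the probability that a given site has a neighbor joined to infinity by an open path avoiding the site itself. For $p>p_c$ we have $\theta>0$, and the infinite cluster is unique. In the finite system the largest cluster $\Gamma$ has w.h.p.\ $p\theta N+o(N)$ sites, and every other cluster has $o(N)$ sites. The event defining $\theta$ does not involve the site itself. Hence $\Gamma\cup\partial\Gamma$ contains, up to $o(N)$ sites, a fraction $\theta$ of the fibers in any given range of thresholds. For $p<p_c$ the cluster size has an exponential tail, so the largest cluster has w.h.p.\ $O(\ln N)$ sites.

The ductile part of (I) follows at once. By Eq.~(\ref{eq:K}), the load on a weak fiber depends only on the cracks in its own weak cluster. A burst is therefore confined to one such cluster, and these are subcritical for $\alpha>1-p_c$.

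\subsection{Nucleation and merging of cracks}

Sinha {\it et al.} \cite{sinha} observed that a single crack grows by invasion percolation, and that the last stage of failure resembles ELS. The difficulty is that a fiber lying between several cracks is loaded by all of them, and can fail even if its threshold is high. Every such failure, however, reduces the number of cracks.

Choose $p_c<p<1-\alpha$ and $0<a<p$. Put $q=1-p$, $\theta=\theta(p)$, and
\begin{gather}
\lambda=\frac{p}{1-\alpha},\qquad \sigma_0=\frac{a}{1-\alpha},\\
m=\frac{1-(1-a)^{2d+1}}{2d+1}+\frac{(1-\theta)\,a}{4(p-a)}.
\label{eq:m}
\end{gather}
We show that $\sigma_f\ge\sigma_0$ w.h.p., provided that
\begin{equation}
(q-\alpha)\theta>m\quad\mbox{and}\quad p\,(q\theta-m)>a.
\label{eq:crit}
\end{equation}

Call a site open if $u_i<\lambda$, which has probability $p$. Let $\Gamma$ be the largest open cluster. Then w.h.p.\ $\Gamma\subset W$, and $\partial\Gamma$ has $q\theta N+o(N)$ sites, of which $(q-\alpha)\theta N+o(N)$ are weak. For a crack present just before step $n$, define
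\begin{equation}
x_n(C)=\sigma_n\left(1+\frac{|C|}{|\partial C|}\right).
\label{eq:x}
\end{equation}
Since $\sigma_n$ is a minimum over all intact fibers,
\begin{equation}
u_j\ge\sigma_nK_j\ge x_n(C)\quad\mbox{for all } j\in\partial C.
\label{eq:stable}
\end{equation}
Let $\tau$ be the first step at which either $\sigma_n\ge\sigma_0$, or some crack that meets $\Gamma$ has $x_n(C)\ge\lambda$. We classify the failures at steps $n<\tau$ by the number of cracks that the failing fiber $i$ touches.

{\it No crack.} A new crack nucleates. Here $u_i=\sigma_n<\sigma_0$, and every neighbor $j$ has $u_j\ge\sigma_nK_j\ge u_i$. Thus $i$ is a local minimum of the thresholds with $u_i<\sigma_0$. The density of such sites is $\int_0^a(1-s)^{2d}ds$, which is the first term of Eq.~(\ref{eq:m}). None of them lies in $\partial\Gamma$, because $\sigma_0<\lambda$.

{\it Two or more cracks.} The number of cracks decreases. It increases only by nucleation, and only by one at a time. Hence there are no more merging events than nucleations.

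{\it Exactly one crack $C$.} Here $u_i=x_n(C)$. We count only the events with $i\in\partial\Gamma$, for which $x_n(C)>\lambda$. Since $n<\tau$, the crack does not meet $\Gamma$. By Eq.~(\ref{eq:stable}), its perimeter does not meet $\Gamma$ either. So $C$ lies outside $\Gamma\cup\partial\Gamma$. After the event it belongs to a crack that meets $\partial\Gamma$, and therefore different events of this kind involve disjoint sets $C$.

The perimeter $\partial C$ separates $C$ from $\Gamma$, so it has at least four sites. Equation~(\ref{eq:x}) then gives
\begin{equation}
|C|\ge4\left(\frac{\lambda}{\sigma_0}-1\right)=\frac{4(p-a)}{a}.
\end{equation}
Only $(1-\theta)N+o(N)$ sites lie outside $\Gamma\cup\partial\Gamma$. The density of these events is thus bounded by the second term of Eq.~(\ref{eq:m}).

Altogether, at most $mN+o(N)$ fibers of $\partial\Gamma$ fail before step $\tau$. By the first inequality of Eq.~(\ref{eq:crit}), this does not exhaust the weak fibers of $\partial\Gamma$. Hence step $\tau$ is reached while part of $W$ is intact, and $\sigma_f\ge\sigma_\tau$.

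Suppose that $\sigma_\tau<\sigma_0$. Then some crack $C$ meets $\Gamma$ and has $x_\tau(C)\ge\lambda$. By Eq.~(\ref{eq:stable}) its perimeter contains no open site, so $C$ contains all of $\Gamma$. Every intact fiber of $\partial\Gamma$ then belongs to $\partial C$, and
\begin{equation}
\sigma_\tau=\frac{x_\tau(C)\,|\partial C|}{|C|+|\partial C|}\ge\lambda\,(q\theta-m)-o(1).
\end{equation}
The right side exceeds $\sigma_0$ by the second inequality of Eq.~(\ref{eq:crit}). This contradiction proves that $\sigma_f\ge\sigma_0$.

\subsection{The final burst}
\label{sec:final}

We now show that $\sigma_f\ge\sigma_0>\alpha$ forces a macroscopic burst. Consider the state just before the burst that breaks the last fiber of $W$. Let $U\ge1$ be the number of intact fibers of $W$ in this state. All of them fail in that burst.

The state is stable at the stress $\sigma_0$. Since $W$ is connected, every crack $C\subset W$ has a weak fiber on its perimeter. That fiber carries at most unit load, so $\sigma_0|C|\le(1-\sigma_0)|\partial C|$. Summing over the cracks gives
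\begin{equation}
\sigma_0(|W|-U)\le(1-\sigma_0)\sum_{C\subset W}|\partial C|.
\label{eq:sum}
\end{equation}

A fiber is counted at most $2d$ times in this sum, and we check that most are counted at most once. Call a strong fiber $i\in\partial W$ simple if its neighbors in $W$ are joined to each other by weak paths inside the box of radius $R$ around $i$. If $i$ is not simple, two distinct weak clusters of the box connect neighbors of $i$ to the boundary of the box. This is a local event. Its probability $\psi_R$ tends to zero as $R\to\infty$, because the infinite cluster is unique.

A simple fiber whose box contains no intact fiber of $W$ touches only one crack of $W$. Therefore
\begin{multline}
\sum_{C\subset W}|\partial C|\le|\partial W|+2d\,\psi_RN\\
+2d\left[1+(2R+1)^d\right]U+o(N).
\end{multline}
With $\theta_w=\theta(1-\alpha)$ we have $|W|/N\to(1-\alpha)\theta_w$ and $|\partial W|/N\to\alpha\theta_w$. Equation~(\ref{eq:sum}) becomes
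\begin{equation}
(\sigma_0-\alpha)\,\theta_w\le2d\,\psi_R+A_R\,\frac UN+o(1),
\end{equation}
where $A_R=1+2d[1+(2R+1)^d]$. Fix $R$ so large that $2d\,\psi_R$ is less than half of the left side. Then $U\ge cN$ w.h.p., with $c>0$.

Since $\sigma_0>\alpha$ means $a>\alpha(1-\alpha)$, the bundle is brittle whenever Eq.~(\ref{eq:crit}) holds for such an $a$.

\subsection{Bounds for the square lattice}

We take $d=2$, $p=0.8$, $q=0.2$, and bound $\theta$ by a Peierls argument. The quadrant $\{x\ge1,y\ge0\}$ and its three rotations about the origin are disjoint. Their corners are the four neighbors of the origin. Hence
\begin{equation}
1-\theta\le f^4,
\end{equation}
where $f$ is the probability that the corner of a quadrant is not joined to infinity by an open path inside it.

Shift the quadrant to $\{x,y\ge0\}$. Suppose that its corner is open and lies in a finite cluster. By planar duality \cite{kesten}, a path of closed sites in the quadrant, with axial or diagonal steps, then joins a site $(k,0)$ with $k\ge1$ to the positive $y$ axis. Take a shortest such path. It leaves the $x$ axis at its first step and stops on first reaching the $y$ axis. It turns by at most $45^\circ$ after an axial step and by at most $90^\circ$ after a diagonal step, since otherwise it could be shortened.

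Call the direction $-x$ forward. Number the five types of step in the order forward, forward diagonal, sideways, backward diagonal, backward. The number of steps of type $s'$ allowed after one of type $s$ is
\begin{equation}
(M_{ss'})=\begin{pmatrix}1&2&0&0&0\\1&2&1&1&0\\0&1&1&1&0\\0&1&1&2&1\\0&0&0&2&1\end{pmatrix}.
\end{equation}
With $z=10/7$, set
\begin{align}
w&=(qz,\ qz,\ q,\ q/z,\ q/z),\nonumber\\
h&=(1,\ 1.25,\ 0.57,\ 0.70,\ 0.23).
\end{align}
The five sums $\sum_{s'}M_{ss'}w_{s'}h_{s'}$ are at most $1$, $1.212$, $0.5692$, $0.6994$, and $0.2282$. None exceeds the corresponding $h_s$.

Give each step the weight $q$, and consider a path that has arrived at distance $k$ from the $y$ axis by a step of type $s$. Its allowed continuations to the axis have total weight at most $h_sz^{-k}$. For $k=0$ this holds because $s$ is $1$ or $2$ and $h_1,h_2\ge1$. For $k\ge1$ it follows from the five inequalities, by induction on the maximal length of the continuation.

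The possible first steps from $(k,0)$ are those of the third row of $M$. Including a factor $q$ for the starting site, we obtain
\begin{equation}
f\le q+p\,q\,h_3\sum_{k\ge1}z^{-k}=0.4128,
\end{equation}
so that $\theta(0.8)>0.97$.

Now take $a=0.092$. The two terms of Eq.~(\ref{eq:m}) are smaller than $0.0766$ and $0.001$, which gives $m<0.0776$. For $\alpha\le0.1$,
\begin{gather}
(q-\alpha)\theta>0.097>m,\nonumber\\
p\,(q\theta-m)>0.093>a>\alpha(1-\alpha).
\end{gather}
This proves Eq.~(\ref{eq:main}) and completes (I).

\subsection{Higher dimensions}

Take $p=1/2$, which exceeds the site percolation threshold of the cubic lattice \cite{campanino}. The $d$-dimensional lattice contains $\lfloor d/3\rfloor$ cubic lattices that share only the origin. Hence $1-\theta$ is exponentially small in $d$. For $a\le1/4$ we have $m\le1/(2d+1)+(1-\theta)/4$, and so
\begin{equation}
p\,(q\theta-m)\ge\frac14-\frac1{4d+2}-\frac38(1-\theta).
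\end{equation}
For large $d$ this exceeds $a=1/4-1/(4d)$. If $\alpha<1/2-1/(2\sqrt d)$, then $a>\alpha(1-\alpha)$, and $(q-\alpha)\theta>m$ for large $d$. In all sufficiently high dimensions the bundle is therefore brittle, with
\begin{equation}
\sigma_f\ge\frac{1-1/d}{4(1-\alpha)},\quad\mbox{for}\quad\alpha<\frac12-\frac1{2\sqrt d}.
\end{equation}
Both bounds tend to the ELS values. At $\alpha=0$, an approach to ELS with increasing dimension was observed numerically in Ref.~\cite{sinha}.

\section{History dependent load transfer}

We return to $d=2$ and consider the incremental rule. Strong fibers now keep whatever load they receive, so Eq.~(\ref{eq:stable}) is lost. We show instead that a finite density of weak fibers becomes isolated early in the loading. These fibers survive until late, and their load cannot be passed to a strong neighbor.

\subsection{Isolated fibers}

We prove that there is a $c_0>0$, the same for all $\alpha\le1/2$, such that w.h.p.\ at least $c_0N$ weak fibers are intact at $t=0.8$. Set
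\begin{gather}
\eta=0.01,\qquad \epsilon=4^{-25}\eta,\nonumber\\
\kappa=(\epsilon/4)^{25}(1-e^{-1})^{24}e^{-24},\qquad \delta=\epsilon\kappa/200.
\end{gather}
Take $\lfloor L/7\rfloor^2$ disjoint squares of side $7$. In each, let the block $D$ be the central $5\times5$ square. Its core consists of the central fiber and its four neighbors.

Call a block {\it sealed} if the 20 fibers of $\partial D$ have thresholds above $\eta$, and the 20 fibers of $D$ outside the core have thresholds above $10\delta$. This has probability at least $1-20\eta-200\delta>0.7$. So w.h.p.\ more than $N/80$ blocks are sealed. A sealed block is {\it hit} when a fiber of $\partial D$ is first removed, provided that this happens at $t\le\delta$.

For $t\le\delta$ the core receives a total load of at most $5\delta$ from the device. Before a hit, the other fibers of a sealed block thus carry at most $6\delta$ and stay intact. Until then, the thresholds and waiting times inside $D$ have no effect outside $D$.

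We may therefore follow the process while inspecting each sealed block only when it is hit. The remaining sealed blocks are inspected in a fixed order at $t=\delta$. The choice of the next block never depends on uninspected contents. In the order of inspection the contents are thus independent and identically distributed, and the law of large numbers applies uniformly to all initial segments of the sequence.

Consider the following event for a sealed block. All 25 thresholds lie in $(10\delta,\epsilon)$, the central fiber has a waiting time above $24$, and the other fibers have waiting times below $1$. This event has probability at least $\kappa$.

Such a block is fully intact when it is hit, and none of its fibers can fail before one of its neighbors has been removed. A removed fiber passes at least a quarter of its load to each intact neighbor, and a removed fiber of $\partial D$ carried at least $\eta$. By induction, the $k$th fiber of $D$ to lose a neighbor receives at least $4^{-k}\eta\ge\epsilon$ and becomes overloaded. The 24 noncentral fibers form a connected set, so all of them are removed within a time $24$ of the hit. The central fiber is removed afterwards. It then has no intact neighbor and sheds a load of at least $\epsilon$.

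The total load supplied up to $t=\delta$ is at most $\delta N$. The number $H$ of hit blocks therefore satisfies
\begin{equation}
\epsilon\,\kappa H\le\delta N+o(N),
\end{equation}
that is, $H\le N/200+o(N)$. Hence w.h.p.\ more than $N/150$ sealed blocks are not hit.

With probability at least $(\delta/2)^4/20$, the central threshold of a sealed block lies in $(0.9,1)$ and the other four core thresholds lie below $\delta$. If such a block is not hit, these four fibers fail by $t=\delta$ and pass a total of at most $\delta$ to the center. From then on the central fiber is loaded only by the device, so it is intact at $t=0.8$. This proves the claim with $c_0=(\delta/2)^4/4000$.

\subsection{Brittle and ductile response}

We compare the stresses at $t=0.8$ and at $t=1$, when all weak fibers are broken. Weak fibers that are intact at $t=0.8$ belong to the set $\{i:0.8<u_i<1\}$, which has density at most $0.2$. Their load can reach a strong fiber by local transfers only along a path in this set. There are at most $4\cdot3^{k-1}$ self-avoiding paths of $k$ steps from a site. The density of sites from which such a path starts is thus at most
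\begin{equation}
\sum_{k\ge1}4\cdot3^{k-1}(0.2)^k\,\alpha=2\alpha.
\end{equation}
The series converges geometrically, so the number of these sites obeys the law of large numbers.

Each of these fibers holds at most unit load at $t=0.8$ and receives at most $0.2$ more from the device. Up to $o(N)$, the strong fibers therefore gain at most $2.4\alpha N$ from their neighbors and $0.2\alpha N$ from the device. The weak fibers lose all their load, which is at least $0.8c_0N$. For $\alpha\le\alpha_0=c_0/5$ it follows that w.h.p.
\begin{equation}
\sigma(0.8)-\sigma(1)\ge0.8c_0-2.6\alpha-o(1)\ge c_0/4.
\label{eq:drop}
\end{equation}

Consider the state of largest stress for $t\le1$. All weak fibers that are intact in this state fail in one burst. Each carries at most unit load, and the loads of the strong fibers never decrease. By Eq.~(\ref{eq:drop}) there must be at least $c_0N/4$ of them. This proves the brittle part of (II).

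Now let $\alpha\ge0.8$. As functions of $t$, the weak clusters evolve independently. Let $\chi$ be the mean size of the weak cluster of a site, counting zero for a strong site. The same path counting gives
\begin{equation}
\chi\le0.2\Big[1+\sum_{k\ge1}4\cdot3^{k-1}(0.2)^k\Big]=0.6.
\end{equation}

Divide $0\le t\le1$ into intervals of length $\gamma$. As long as a weak fiber is intact, its load is $t$ plus a nondecreasing step function that does not depend on its own threshold. Given the weak clusters, it therefore starts a cascade in a given interval with probability at most $\gamma$. A cascade in a cluster of $s$ fibers breaks at most $s$ fibers and sheds a load of at most $s$.

In each interval, both the number of failures and the shed load thus have mean at most $0.6\gamma N$. They are sums over conditionally independent clusters whose sizes have an exponential tail. Hence w.h.p.\ both are below $0.7\gamma N$ in every interval. Meanwhile, the device supplies at least $0.79\gamma N$ per interval to the strong fibers alone.

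The stress does not rise above its starting value during a burst. A burst covering $k$ complete intervals therefore obeys $0.79k\le0.7(k+2)$, which gives $k\le15$. Its size is below $12\gamma N$. Since $\gamma$ is arbitrary, the bundle is ductile, and (II) is proved.

\subsection{Crack sizes at low load}

To prove (III), let $t_0=\alpha^5/256$. Suppose that a given connected set $C$ of $n$ sites is a crack at $t=t_0$. Let $B\subset C$ consist of the sites adjacent to $\partial C$, so that $|\partial C|\le4|B|$.

The fibers of $C$ have received load only from each other and from the device, which gave them at most $t_0n$. Each $i\in B$ failed with a load of at least $u_i$ and passed at least a quarter of it to $\partial C$. Whatever the order of failures, all fibers of $C$ are weak and
\begin{equation}
\sum_{i\in B}u_i\le4t_0n.
\end{equation}

A weak fiber has $\langle e^{-\beta u}\rangle\le1/\beta$. By the exponential Markov inequality with $\beta=(2/\alpha)^4$, the probability that $C$ is a crack is at most
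\begin{multline}
(1-\alpha)^n\,e^{4\beta t_0n}\,\beta^{-|B|}\\
\le e^{-\alpha n/4}\,(1-\alpha/2)^n(\alpha/2)^{|\partial C|}.
\end{multline}
Here we used $4\beta t_0=\alpha/4$ and $1-\alpha\le(1-\alpha/2)e^{-\alpha/2}$. The product of the last two factors is the probability that $C$ is a percolation cluster at density $1-\alpha/2$. As in the usual bounds on lattice animals \cite{kunz}, its sum over all $C$ containing a given site is at most one. The size $S$ of the crack at that site therefore satisfies
\begin{equation}
P(S=n)\le e^{-\alpha n/4}.
\end{equation}
Thus w.h.p.\ no crack exceeds $(8/\alpha)\ln N$ for $t\le t_0$. At $t=t_0$ the strong fibers alone carry a stress of at least $\alpha t_0-o(1)$. A smaller external stress cannot drive the bundle that far, which proves (III).

\section{Discussion}

We have shown that a two-dimensional LLS bundle with unbreakable fibers has both a brittle and a ductile phase in the thermodynamic limit. For the perimeter rule, every change of phase lies in the range
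\begin{equation}
0.1\le\alpha_c\le1-p_c<0.444.
\end{equation}
The small value $0.059$ found in Ref.~\cite{kovacs} is therefore not a general consequence of nearest neighbor load sharing. The lower bound depends on percolation only through $\theta(p)$, and it improves with any better estimate of that function. For instance, a proof of $\theta(0.7)\ge0.96$ would raise it to $0.15$, by taking $a=0.128$ in Eq.~(\ref{eq:crit}).

Our bounds also apply without reinforcement. The strength of an LLS chain vanishes with increasing size \cite{kloster}, whereas on the square lattice the perimeter rule gives at least $0.092$. This proves the finite limit suggested by the simulations of Kjellstadli {\it et al.} \cite{shield}, who estimated it at $0.233$.

For the incremental rule, statement (III) establishes the finite strength expected in Ref.~\cite{kovacs} for every $\alpha>0$, whatever the order of failures. Statement (II) is more restricted. Its constant $\alpha_0$ is too small to be of numerical use. Its macroscopic burst also involves shed load, so it need not be connected, unlike the bursts reported in Ref.~\cite{kovacs}.

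We have not decided whether a brittle phase survives under synchronous updating, or when the load of isolated fibers is passed on locally. Our results therefore neither confirm nor exclude the value $0.059$ for the particular implementation simulated in Ref.~\cite{kovacs}. The exact position of the transition, its uniqueness, and the burst exponents remain open for both rules.

\end{document}
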